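\documentclass[letterpaper,onecolumn,prx,aps,longbibliography]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\def\E{\mathbb{E}}
\def\Tr{\operatorname{Tr}}
\theoremstyle{definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}

\begin{document}

\title{Logarithmic lightcones imply a $\log t$-law for every $\alpha$-R\'enyi entropy and every initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider disordered nearest-neighbour spin chains whose averaged Lieb-Robinson bound has a logarithmic lightcone, of the form $Kt^\beta e^{-d/\mu}$. Toniolo and Bose showed that the $\alpha$-R\'enyi entropy generated from a product state grows at most as $\log t$ when $\alpha$ is close enough to one, with a coefficient that diverges at a threshold value of $\alpha$. We prove that there is no threshold: for every $\alpha>0$ and every initial state, pure or mixed, the entropy changes at most as $\log t$. The approximate Schmidt rank of the propagator is, on average in the exponent, polynomial in time and subpolynomial in the inverse error. The restriction on the interactions is needed, since a Hamiltonian with exponentially decaying many-body terms can have the same lightcone and produce a volume law in finite time. In a range of $\alpha$ that contains the previously known one, we also lower the coefficient of $\ln t$ to $\mu\beta$ for product states and to $2\mu\beta$ for general states. Neither constant can be improved using the lightcone alone. Finally, we extend the $\log t$-law for all $\alpha>0$ to a class of chains with local integrals of motion that includes an interacting model recently proven to be many-body localized.
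\end{abstract}

\maketitle

\section{Introduction}

After a quench, the entanglement of a many-body localized (MBL) chain is observed to grow as $\log t$ \cite{Znidaric,Bardarson,Serbyn}, see \cite{Review} for a review. In the Anderson localized $XY$ chain the entanglement generated from a product state stays bounded instead \cite{ANSS}. The slow growth in MBL systems is tied to a Lieb-Robinson (L-R) bound with a logarithmic lightcone. Such bounds follow from the existence of local integrals of motion (LIOM) \cite{KCA}, and they have been proven for the random $XXZ$ chain in fixed energy intervals \cite{EK}. Recently Borgnia {\it et al.}\ \cite{Borgnia} constructed LIOM at all energies for a mixed-field Ising chain with weak links.

Several works deduce a $\log t$-law from a lightcone $Kt^\beta e^{-d/\mu}$. For the von Neumann entropy and product states this goes back to \cite{BO,KCA}, and in \cite{Borgnia} it is obtained from weaker tails. Zeng {\it et al.}\ \cite{Zeng} treat the von Neumann entropy of any pure initial state, in any dimension. In a chain their bound, in bits, is
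\begin{equation}\label{Zeng}
2\mu\,[(\beta+1)\ln t+\ln\ln t]+O(1).
\end{equation}
Toniolo and Bose \cite{TB}, building on \cite{TB2}, treat $\alpha$-R\'enyi entropies of product initial states. They obtain a bound asymptotic to
\begin{equation}\label{TBbound}
\frac{\beta+2}{\frac1\mu-\frac{1-\alpha}{\alpha}\ln 2}\,\ln t ,\qquad\text{for}\qquad \frac{\mu\ln2}{1+\mu\ln 2}<\alpha\le1 .
\end{equation}

R\'enyi entropies with $\alpha<1$ control the approximation by matrix product states \cite{VC,SWVC}, and small values of $\alpha$ probe the tail of the entanglement spectrum. The threshold in \eqref{TBbound} has a simple origin. Truncating the dynamics to $l$ sites leaves an error of order $e^{-l/\mu}$ in a space of dimension $2^l$, which gives only a power-law tail. Faster tails are known for general short-range Hamiltonians \cite{KAA,Mackay}. In particular Mackay {\it et al.}\ \cite{Mackay} approximate the propagator within $\varepsilon$ with Schmidt rank $\exp\widetilde O(t+\sqrt{\log(1/\varepsilon)})$. This covers every $\alpha>0$, but the resulting entropy bound is linear in $t$.

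In this work we prove a $\log t$-law for every $\alpha>0$ and every initial state. The mechanism is that a block of $O(\log t)$ sites can be crossed only with an amplitude polynomially small in $t$, and that this price is paid again at each crossing. We combine this fact with the counting of crossings introduced by Arad, Kitaev, Landau and Vazirani \cite{AKLV}.

Theorem \ref{thm_all} of section \ref{sec_all} is our main result. In section \ref{sec_coef} a different argument improves the coefficients in \eqref{Zeng} and \eqref{TBbound}. Section \ref{sec_ex} gives Hamiltonians that test both results, and section \ref{sec_LIOM} treats the chains of \cite{Borgnia}. Section \ref{sec_disc} compares the bounds and lists what remains open. Two appendices collect standard inequalities.

\section{Dynamical generation of $\alpha$-R\'enyi entropies for every $\alpha>0$}\label{sec_all}

We place a qubit on each site of $\Lambda=[-L,L]\cap\mathbb Z$ and cut the chain between the sites $0$ and $1$. Other positions of the cut are covered by adding idle spins. The Hamiltonian is
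\begin{equation}\label{Ham}
H=\sum_{x=-L}^{L-1}h_x,\qquad \|h_x\|\le J,
\end{equation}
with $h_x$ Hermitian and supported on $\{x,x+1\}$. The terms are random, with an arbitrary joint law, and $\E$ is the disorder average. We denote by $H_I$ the sum of the terms supported in $I$, and set
\[
U_t=e^{-itH},\qquad \tau_t(A)=U_t^*AU_t,\qquad T=1+Jt,\qquad \log=\log_2 .
\]
The evolution under another Hamiltonian $H'$ is written $\tau^{H'}_t$.

By a logarithmic lightcone we mean that there are $K,\mu>0$ and $\beta\ge0$ such that, for all $t\ge0$, all sites $x\ne y$ and all Pauli matrices $P,Q$,
\begin{equation}\label{LC}
\E\,\|[\tau_t(P_x),Q_y]\|\le K\,T^\beta e^{-|x-y|/\mu}.
\end{equation}
The hypothesis of \cite{TB} implies \eqref{LC}. We assume it only for $H$, and not for its truncations. It is convenient to define
\begin{equation}\label{eta}
\eta_t(x,d):=\max_\pm\ \sup_{A,B}\ \|[\tau_{\pm t}(A),B]\|,
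\end{equation}
where $A$ and $B$ have norm at most one and are supported on $[-L,x]$ and $[x+d,L]$. In appendix \ref{app_LR} we show that \eqref{LC} gives, for $d\ge1$,
\begin{equation}\label{LC2}
\E\,\eta_t(x,d)\le K'T^\beta e^{-d/\mu},\qquad K':=5K(1-e^{-1/\mu})^{-2}.
\end{equation}

The R\'enyi entropy is $S_\alpha(\rho)=\frac1{1-\alpha}\log\Tr\rho^\alpha$, extended by continuity to $\alpha=1$ and $\alpha=\infty$. We study
\begin{equation}
\Delta S_\alpha(t,\rho):=S_\alpha\big(\Tr_{[1,L]}U_t\rho U_t^*\big)-S_\alpha\big(\Tr_{[1,L]}\rho\big),\qquad
E_\alpha(t):=\sup_\rho|\Delta S_\alpha(t,\rho)| .
\end{equation}
The supremum runs over all density matrices. We also denote by $D_\varepsilon(t)$ the least operator Schmidt rank, across the cut, of an operator within $\varepsilon$ of $U_t$ in norm.

\begin{Theorem}\label{thm_all}
Let the Hamiltonian \eqref{Ham} satisfy \eqref{LC}. There is $C$, depending only on $K,\beta,\mu$, such that for all $L$, all $t\ge0$ and all $0<\alpha\le\infty$,
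\begin{equation}\label{main}
\E\,E_\alpha(t)\le\frac C{\bar\alpha}\,\ln\frac{1+Jt}{\bar\alpha},\qquad \bar\alpha:=\min\{\alpha,1/2\}.
\end{equation}
Moreover, for $0<\varepsilon<1$ and $\ell:=\ln(2+Jt)+\ln\ln(e/\varepsilon)$,
\begin{equation}\label{rank}
\E\log D_\varepsilon(t)\le C\Big(\ell+\sqrt{\ell\,\ln(1/\varepsilon)}\Big).
\end{equation}
\end{Theorem}

We make some remarks ahead of the proof.

The supremum over states is inside the average, so the initial state may depend on the disorder. At fixed $t$ the right side of \eqref{rank} is $o(\log(1/\varepsilon))$, whereas truncation to the lightcone gives a multiple of $\log(1/\varepsilon)$. In particular, the Schmidt coefficients of an evolved product vector obey a bound that decays faster than any power of their index.

The theorem does not follow from \eqref{LC} alone, see lemma \ref{lem_ex}(iii). The proof uses the form \eqref{Ham} in two ways: to separate the chain exactly into blocks, and to continue the dynamics to complex times.

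The idea is to place $s\sim1/\alpha$ blocks of length of order $\ln t$ next to the cut. In a suitable interaction picture the two halves of each block are weakly coupled, and we expand in these couplings. A term of order $n$ crosses some block at most $n/s$ times. Each of these crossings increases the Schmidt rank by a power of $t$, while each of the $n$ orders reduces the amplitude by a power of $t$. For $s$ large the second effect prevails.

\subsection{From decompositions of the propagator to entropies}

For $0<p\le1$ we define
\begin{equation}
N_p(X):=\inf\Big\{\sum_a\|A_a\|^p\|B_a\|^p\ :\ X=\sum_aA_a\otimes B_a\Big\},
\end{equation}
where the sums are finite or countable and the tensor product refers to the cut. A quantity similar to $N_1$ is used for interaction terms in \cite{SpectralSIE}. The function $N_p$ is countably subadditive. It is unchanged by taking adjoints and by multiplying with product unitaries.

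Let $N_p^c$ be the same quantity for another cut $c$, with $r$ sites between the two cuts. Then
\begin{equation}\label{move}
N_p(X)\le4^rN_p^c(X).
\end{equation}
Indeed, an operator $A$ can be expanded in the $4^r$ Pauli strings on those sites as $\sum_PA_P\otimes P$. Here $A_P$ is a normalized partial trace of $AP$, so $\|A_P\|\le\|A\|$. For the same reason $N_p(U_t)\le4^L$.

We claim that for every $\alpha$ and every realization of the disorder
\begin{equation}\label{EN}
E_\alpha(t)\le2\log N_{2\bar\alpha}(U_t).
\end{equation}
Purify $\rho$ to a unit vector $\psi$, grouping the ancilla with the sites $[1,L]$. Let $\|\psi\|_p$ be the $\ell^p$ norm of its Schmidt coefficients. Then
\begin{equation}\label{nu}
\log\|\psi\|_p=\nu\,S_\alpha(\Tr_{[1,L]}\rho),\qquad p=2\alpha,\qquad \nu:=\frac1p-\frac12 .
\end{equation}
For $p\le1$, facts (S1) and (S2) of appendix \ref{app_S} give $\|U_t\psi\|_p^p\le N_p(U_t)\|\psi\|_p^p$, and the same holds for $U_t^*$. Hence $E_\alpha\le(1-\alpha)^{-1}\log N_{2\alpha}(U_t)$, which proves \eqref{EN} for $\alpha\le1/2$.

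Now put $E=2\log N_1(U_t)$. By interpolation, fact (S3), $U_t$ and $U_t^*$ have norm at most $2^{|\nu|E}$ for $\|\cdot\|_p$ when $1\le p\le2$. By duality this also holds for $p\ge2$. This proves \eqref{EN} for $\alpha\ge1/2$, the value $\alpha=1$ following by continuity.

\subsection{Weakly coupled blocks}

Fix integers $s,b\ge1$ with $s(2b+1)\le L$. We call spacers the sites $y_j=j(2b+1)$, with $j=0,\dots,s$. Between $y_{j-1}$ and $y_j$ lies a block $I_j$ of $2b$ sites. A cut $c_j$ divides it into a left half $I_j^-$ and a right half $I_j^+$, of $b$ sites each.

Let $H_0$ be $H$ without the terms that touch a spacer, which are at most $2s+2$. Since $y_0=0$, the unitary $e^{-itH_0}$ is a product across the original cut. Therefore, as in \cite{Osborne,EO}, we can replace $U_t$ with $V(t):=e^{itH_0}U_t$, and $N_p(U_t)=N_p(V(t))$. The generator of $V(u)$ is the sum of
\[
\tilde h_x(u):=e^{iuH_0}h_xe^{-iuH_0}
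\]
over the removed terms.

Only two of these operators cross $c_j$. They are $\tilde h_{y_{j-1}}$, supported on $\{y_{j-1}\}\cup I_j$, and $\tilde h_{y_j-1}$, supported on $I_j\cup\{y_j\}$. Let $\Pi_Y$ be the normalized partial trace over $Y$, tensored with the identity on $Y$. We define
\begin{equation}\label{gj}
g_j(u):=(1-\Pi_{I_j^+})\,\tilde h_{y_{j-1}}(u)+(1-\Pi_{I_j^-})\,\tilde h_{y_j-1}(u),\qquad
\gamma:=\sum_{j=1}^s\int_0^t\|g_j(u)\|\,du .
\end{equation}
The generator of $V(u)$ is then exactly $G_0(u)+\sum_jg_j(u)$. The operator $G_0$ is a sum of at most $2s+2$ Hermitian terms, none of which crosses any $c_j$. The operator $g_j$ is supported on $[y_{j-1},y_j]$, so it crosses only $c_j$.

\begin{Lemma}\label{lem_leak}
For every realization of the disorder,
\begin{equation}\label{leak}
\gamma\le4T^2J\int_0^t\sum_{j=1}^s\big[\eta_u(y_{j-1}+1,b)+\eta_u(y_{j-1}+b,b)\big]\,du .
\end{equation}
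In particular \eqref{LC2} gives $\E\,\gamma\le8sK'T^{\beta+3}e^{-b/\mu}$.
\end{Lemma}

\begin{proof}
We remove the two boundary terms of the block one at a time; see \cite{TB3} for related stability estimates. Write $y=y_{j-1}$, $h=h_y$, $h'=h_{y_j-1}$, $H_>=H_{[y+1,L]}$ and $\eta_u=\eta_u(y+1,b)$.

Let $O$ be supported on $[y+b+1,L]$, with $\|O\|\le1$. It evolves in the same way under $H_>$ and under $H-h$. The Duhamel inequality \eqref{Duh} then gives
\[
\|[\tau_u^{H_>}(h),O]\|=\|[h,\tau_{-u}^{H_>}(O)]\|\le J\eta_u+2J^2\int_0^u\eta_v\,dv=:J\eta'_u .
\]
Next, $\tilde h_y(u)$ is the evolution of $h$ under $H_>-h'$, and $h'$ is supported on $[y+b+1,L]$. By \eqref{Duh} again,
\[
\|\tilde h_y(u)-\tau_u^{H_>}(h)\|\le J^2\int_0^u\eta'_v\,dv .
\]
Together with \eqref{twirl1}, these two bounds give
\[
\|(1-\Pi_{I_j^+})\tilde h_y(u)\|\le J\eta_u'+2J^2\int_0^u\eta_v'\,dv .
\]
The integral of the right side over $[0,t]$ is at most $(1+2Jt)^2J\int_0^t\eta_u\,du$, and $(1+2Jt)^2\le4T^2$. The second term of $g_j$ is the mirror image of the first, and produces $\eta_u(y+b,b)$.
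\end{proof}

\subsection{Counting the crossings}

The next lemma is deterministic. The choice of the least crossed cut comes from \cite{AKLV}. Its use for real-time dynamics appears in \cite{KAA,Mackay}, and \cite{Mackay} also uses polynomial approximations in time. Here these ideas are applied to the couplings $g_j$, which stay small up to times exponentially long in $b$, in place of the microscopic terms $h_x$.

\begin{Lemma}\label{lem_count}
Let $0<p\le1$ and $R\ge4$. Assume that
\begin{equation}\label{cond}
R\gamma\le1\qquad\text{and}\qquad M:=2^{17}\,4^b\,TRs/p\ \le\ R^{ps/2}.
\end{equation}
Then
\begin{equation}\label{Nbound}
\log N_p(U_t)\le s\big(4b+2+\log(2/p)\big)+3 .
\end{equation}
\end{Lemma}

\begin{proof}
For $z\in\mathbb C^s$ let $V(u;z)$ solve
\[
i\partial_uV=\Big(G_0(u)+\sum_iz_ig_i(u)\Big)V,\qquad V(0;z)=1 .
\]
It is entire in $z$. Write $V(t;z)=\sum_{\mathbf n}V_{\mathbf n}z^{\mathbf n}$ with $\mathbf n\in\mathbb N_0^s$ and $|\mathbf n|=\sum_in_i$, so that $V(t)=\sum_{\mathbf n}V_{\mathbf n}$. We will show that, for every $j$,
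\begin{equation}\label{key}
N_p^{c_j}(V_{\mathbf n})\le e^2\,R^{-p|\mathbf n|}\,M^{n_j}.
\end{equation}

{\it Expansion in one coupling.} Fix $j$ and let $|z_i|\le R$ for all $i\neq j$. At $z_j=0$ the generator splits as $G_-(u;z_{<j})+G_+(u;z_{>j})$, with the two parts acting to the left and to the right of $c_j$. Let $V_-$ and $V_+$ be their propagators. Since $G_0$ is Hermitian, $V_-(u)$, $V_+(u)$ and their inverses have norm at most $e^{R\gamma}\le e$ for $u\in[0,t]$.

Expand $g_j(u)=\sum_PP\otimes g_P(u)$ in the $4^{b+1}$ Pauli strings on $\{y_{j-1}\}\cup I_j^-$, with $\|g_P\|\le\|g_j\|$. Put
\[
A_P(u):=V_-(u)^{-1}P\,V_-(u),\qquad B_P(u):=V_+(u)^{-1}g_P(u)V_+(u),\qquad \hat g(u):=\sum_PA_P(u)\otimes B_P(u).
\]
By the Dyson series, the coefficient of $z_j^k$ in $V(t;z)$ is
\begin{equation}\label{Dyson}
(-i)^k\,\big(V_-(t)\otimes V_+(t)\big)\int_{0<u_1<\dots<u_k<t}\hat g(u_k)\cdots\hat g(u_1)\,du_1\cdots du_k .
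\end{equation}

{\it Analyticity in time.} Since $N_p$ is not convex for $p<1$, we need to turn these integrals into sums. An interval of $m$ sites meets at most $m+1$ terms of $H_0$. Hence the $n$-fold nested commutator of $H_0$ with $h_x$ has norm at most $J(2J)^n(n+2)!/2$. It follows that
\[
\|\tilde h_x(u)\|\le J(1-2J|\mathrm{Im}\,u|)^{-3}\le2J\qquad\text{for}\qquad|\mathrm{Im}\,u|\le1/(10J).
\]
In this strip $\|g_i\|\le8J$, and therefore $\|G_-\|\le4J(s+1)+8JRs\le16JRs$.

Let $\delta=1/(32JRs)$, and cover $[0,t]$ with the windows $[w\delta,(w+1)\delta)$, $w=0,\dots,\lfloor t/\delta\rfloor$. Their number is at most $32TRs$. The disc $|u-w\delta|\le2\delta$ lies in the strip. Integrating the equation for $V_-$ along radii shows that $V_-(u)$ and its inverse are holomorphic in this disc, with norm at most $e\cdot e^{32JRs\delta}=e^2$. Thus $\|A_P(u)\|\le e^4$ there, and Cauchy's estimate gives
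\[
A_P(u)=\sum_{m\ge0}A_{P,w,m}\,(u/\delta-w)^m,\qquad\|A_{P,w,m}\|\le e^42^{-m}.
\]

Write $a=(P,w,m)$. Define $B_a(u)=(u/\delta-w)^mB_P(u)$ in the window $w$, and $B_a(u)=0$ elsewhere. Then
\[
\hat g(u)=\sum_aA_a\otimes B_a(u),\qquad\int_0^t\|B_a(u)\|\,du\le e^2\gamma\le e^2/R ,
\]
and the operators $A_a$ do not depend on $u$.

{\it Extraction of the coefficient.} The time integrals in \eqref{Dyson} now act only on the right factor. Therefore \eqref{Dyson} equals the uniformly convergent series $\sum_{a_1,\dots,a_k}F^-_{\mathbf a}(z_{<j})\otimes F^+_{\mathbf a}(z_{>j})$, where
\[
F^-_{\mathbf a}=V_-(t)A_{a_k}\cdots A_{a_1},\qquad
F^+_{\mathbf a}=(-i)^kV_+(t)\int_{0<u_1<\dots<u_k<t}B_{a_k}(u_k)\cdots B_{a_1}(u_1)\,du_1\cdots du_k .
\]
These functions are holomorphic in $z$, and for $|z_i|\le R$ they satisfy
\[
\|F^-_{\mathbf a}\|\le e\prod_{r=1}^k\big(e^42^{-m_r}\big),\qquad\|F^+_{\mathbf a}\|\le e\,(e^2/R)^k .
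\]
The two factors depend on disjoint sets of variables. So the coefficient of $\prod_{i\ne j}z_i^{n_i}$ in $F^-_{\mathbf a}\otimes F^+_{\mathbf a}$ is again a tensor product, and Cauchy's estimate gains the factor $R^{-\sum_{i\ne j}n_i}$. Taking $k=n_j$ and summing the $p$-th powers over $\mathbf a$, we find
\[
N_p^{c_j}(V_{\mathbf n})\le e^{2p}R^{-p|\mathbf n|}\left(4^{b+1}\cdot32TRs\cdot\frac{e^{6p}}{1-2^{-p}}\right)^{n_j}.
\]
Since $1-2^{-p}\ge p/2$ and $e^6<2^9$, this proves \eqref{key}.

{\it Summation.} For each $\mathbf n$ choose $j$ with $n_j\le|\mathbf n|/s$. By \eqref{cond} and $R\ge4$, the right side of \eqref{key} is at most $e^2R^{-p|\mathbf n|/2}\le e^22^{-p|\mathbf n|}$. At most $s(2b+1)$ sites separate $c_j$ from the original cut. Hence \eqref{move} and subadditivity give
\[
N_p(U_t)\le4^{s(2b+1)}e^2\sum_{\mathbf n}2^{-p|\mathbf n|}\le4^{s(2b+1)}e^2\,(2/p)^s ,
\]
which implies \eqref{Nbound}.
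\end{proof}

\subsection{Average over the disorder}\label{sec_av}

\begin{proof}[Proof of theorem \ref{thm_all}]
We let the length of the blocks depend on the disorder. Fix $0<p\le1$ and set
\begin{gather*}
s:=\lceil(2+8\mu)/p\rceil,\qquad R_b:=e^{b/(2\mu)},\\
b_0:=\Big\lceil\max\big\{3\mu,\ 2\ln(2^{17}Ts/p),\ 2\mu\ln(8sK'T^{\beta+3})\big\}\Big\rceil .
\end{gather*}
For $b\ge b_0$ we have $R_b\ge4$ and $R_b^{ps/2}\ge R_be^{2b}$. Since $2-\ln4>1/2$, the second condition in \eqref{cond} holds.

Let $b_*$ be the least $b\ge b_0$ such that either $s(2b+1)>L$ or $R_b\gamma\le1$. The bound \eqref{Nbound} holds with $b=b_*$. In the first case this follows from $N_p(U_t)\le4^L$, and in the second from lemma \ref{lem_count}. Markov's inequality and lemma \ref{lem_leak} give, for $m\ge0$,
\[
\mathbb P(b_*>b_0+m)\le8sK'T^{\beta+3}e^{-(b_0+m)/(2\mu)}\le e^{-m/(2\mu)} .
\]
Thus $\E\,b_*\le b_0+1+2\mu$, and with $C$ depending only on $K,\beta,\mu$,
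\begin{equation}\label{ENp}
\E\log N_p(U_t)\le\frac Cp\ln\frac{2T}p .
\end{equation}
With $p=2\bar\alpha$, equations \eqref{EN} and \eqref{ENp} prove \eqref{main}.

For \eqref{rank}, take a decomposition of $U_t$ whose weights $\lambda_a=\|A_a\|\|B_a\|$ are non-increasing and satisfy $\sum_a\lambda_a^p\le N:=2N_p(U_t)$. Then $\lambda_D^p\le N/D$, so keeping the first $D$ terms leaves an error at most
\[
\sum_{a>D}\lambda_a\le\lambda_D^{1-p}N\le N^{1/p}D^{1-1/p}.
\]
For $p\le1/2$ this gives $\log D_\varepsilon\le1+2\log N+2p\log(1/\varepsilon)$. We choose $p=\frac12\min\{1,\sqrt{\ell/\ln(1/\varepsilon)}\}$. Then $\ln(2T/p)=O(\ell)$, and \eqref{ENp} gives \eqref{rank}.
\end{proof}

\section{The coefficient of the $\log t$-law}\label{sec_coef}

The constant in theorem \ref{thm_all} is not optimized. For $\alpha$ not too small a different method gives explicit coefficients. Let $E^{\rm prod}_\alpha(t)$ be the supremum of $\Delta S_\alpha(t,\rho)$ over the product states $\rho=\bigotimes_x\rho_x$, pure or mixed.

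\begin{Theorem}\label{thm_coef}
Let $H$ be any Hamiltonian on $\Lambda$ that satisfies \eqref{LC}, not necessarily of the form \eqref{Ham}. Then, for all $L$ and $t\ge0$,
\begin{align}
\E\,E^{\rm prod}_\alpha(t)&\le\mu\beta\ln(1+Jt)+C_\alpha&&\text{for}\quad\frac{\mu\ln2}{2+\mu\ln2}<\alpha\le1,\label{prod}\\
\E\,E_\alpha(t)&\le2\mu\beta\ln(1+Jt)+C_\alpha&&\text{for}\quad\frac{\mu\ln2}{1+\mu\ln2}<\alpha\le1 .\label{gen}
\end{align}
The constants $C_\alpha$ depend only on $\alpha,K,\beta,\mu$, and stay bounded as $\alpha\to1$.
\end{Theorem}

Some remarks come first. The quantity $\mu\beta\ln t$ is the radius of the lightcone. So \eqref{prod} allows one bit for each site within that radius, independently of $\alpha$. The factors $\beta+1$ in \eqref{Zeng} and $\beta+2$ in \eqref{TBbound} come from integrations in time. We avoid these by using the L-R bound only at the final time. For $\beta=0$ the bounds are then independent of $t$, a case that \cite{TB} points out is not reached by its method.

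We use the following finite-dimensional case of Christensen's theorem on near inclusions \cite{Christensen}. It is stated in section 2.3 of \cite{RWW}, where it is applied to unitaries that obey L-R bounds. There are universal constants $\epsilon_0,C_0>0$ with this property. Let $\mathcal A,\mathcal B$ be unital $*$-algebras of matrices such that each $A\in\mathcal A$ is within $\epsilon\|A\|$ of $\mathcal B$, with $\epsilon\le\epsilon_0$. Then there is a unitary $W$ with $W^*\mathcal AW\subset\mathcal B$ and $\|W-1\|\le C_0\epsilon$.

\begin{proof}
Write $U=U_t$ and $\epsilon_k=\eta_t(-k,k+1)$ for $k\ge0$. This sequence is non-increasing and vanishes for $k>L$. Let $\mathcal A_k$ be the algebra of operators supported on $[-L,-k]$.

{\it Approximation of $U$.} By \eqref{twirl1}, $UAU^*$ is within $\epsilon_k\|A\|$ of $\mathcal A_0$ for all $A\in\mathcal A_k$. If $\epsilon_k\le\epsilon_0$, Christensen's theorem gives $W$ such that $A\mapsto W^*UAU^*W$ embeds $\mathcal A_k$ in $\mathcal A_0$. All unital embeddings of one full matrix algebra into another are unitarily equivalent. So this map equals $A\mapsto w_kAw_k^*$ for a unitary $w_k\in\mathcal A_0$. Then $Y_k:=w_k^*W^*U$ commutes with $\mathcal A_k$, and we set $U^{(k)}:=w_kY_k=W^*U$.

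If $\epsilon_k>\epsilon_0$ we set $w_k=1$ and $U^{(k)}=Y_k=0$. In both cases, with $C_1=\max\{C_0,1/\epsilon_0\}$,
\begin{equation}\label{Uk}
U^{(k)}=w_kY_k,\qquad Y_k\ \text{is supported on}\ [-k+1,L],\qquad\|U^{(k)}\|\le1,\qquad\|U-U^{(k)}\|\le C_1\epsilon_k .
\end{equation}
Let $l=\lceil\mu\beta\ln T\rceil$. We have the finite sum
\[
U=U^{(l)}+\sum_{k\ge l}X_k,\qquad X_k:=U^{(k+1)}-U^{(k)},\qquad\|X_k\|\le2C_1\epsilon_k .
\]

{\it The single terms.} Let $\alpha<1$, with $p$ and $\nu$ as in \eqref{nu}. Put $\kappa=2$ for general states and $\kappa=1$ for product states. We claim that a purification $\psi$ of the initial state satisfies
\begin{equation}\label{terms}
\|U^{(l)}\psi\|_p\le2^{\kappa l\nu}\|\psi\|_p,\qquad\|X_k\psi\|_p\le2^{\kappa(k+2)\nu}\|X_k\|\,\|\psi\|_p .
\end{equation}
By \eqref{Uk}, $U^{(k)}$ has operator Schmidt rank at most $4^k$. So for $\kappa=2$ the claim is fact (S4) of appendix \ref{app_S}.

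For $\kappa=1$ we purify each site separately, $\psi=\bigotimes_x\psi_x$, and write $\psi=\psi_{<-k}\otimes\psi_{\ge-k}$. Consider the map $\xi\mapsto X_k(\xi\otimes\psi_{\ge-k})$, where $\xi$ is a vector of the sites $x<-k$ and of their ancillas. Its norm is at most $\|X_k\|$. Neither $Y_k$ nor $Y_{k+1}$ acts on $\xi$. If $\xi$ is a product between sites and ancillas, the Schmidt rank of its image under either of them is therefore at most $2^{k+1}$, the dimension of the sites $[-k,0]$. The unitaries $w_k,w_{k+1}$ do not change Schmidt ranks, so the image under $X_k$ has rank at most $2^{k+2}$.

We apply (S4) to this map. We also use $\|\psi_{<-k}\|_p\le\|\psi\|_p$, which holds because $\|\cdot\|_p$ is multiplicative and is at least one on unit vectors. This gives the second bound in \eqref{terms}. The first follows in the same way, splitting $\psi$ after the site $-l$.

{\it Summation.} With $q=\min\{p,1\}$, fact (S2) and \eqref{terms} give
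\begin{equation}\label{Z}
\|U\psi\|_p\le2^{\kappa l\nu}Z^{1/q}\|\psi\|_p,\qquad Z:=1+\sum_{m\ge0}\big(2C_1\,2^{\kappa(m+2)\nu}\epsilon_{l+m}\big)^q .
\end{equation}
By \eqref{nu} this means $\Delta S_\alpha\le\kappa l+(\nu q)^{-1}\log Z$. Equation \eqref{LC2} and the choice of $l$ give $\E\,\epsilon_{l+m}\le K'e^{-m/\mu}$. By Jensen's inequality, $\E\log Z$ is then bounded uniformly in $t$ and $L$ whenever $\kappa\nu\ln2<1/\mu$. This condition is the range of $\alpha$ in \eqref{prod} for $\kappa=1$, and in \eqref{gen} for $\kappa=2$. The argument applies to $U^*$ with the same $\epsilon_k$, which gives the absolute value in \eqref{gen}.

{\it The limit $\alpha\to1$.} Fix an admissible $\alpha_0\in[1/2,1)$. The vector $U\psi$ is linear in $\psi$. For product states it is multilinear in the factors $(\psi_x)_{x\le0}$, the others being fixed, and $\|\psi\|_p=\prod_{x\le0}\|\psi_x\|_p$. In both cases we interpolate, by (S3), between \eqref{Z} at $p=2\alpha_0$ and unitarity at $p=2$. The bound on $\Delta S_{\alpha_0}$ therefore holds unchanged for all $\alpha\in[\alpha_0,1)$, and by continuity at $\alpha=1$.
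\end{proof}

\section{Hamiltonians that saturate the bounds}\label{sec_ex}

Our bounds depend on $H$ only through $K,\beta,\mu,J$. To test them we use deterministic families of Hamiltonians along which these constants are fixed.

\begin{Lemma}\label{lem_ex}
Fix $\mu,J>0$. There are families of Hamiltonians that satisfy \eqref{LC} with a fixed $K$ and have the following properties.

(i) For any $\beta>0$: nearest-neighbour Hamiltonians with $E_\alpha^{\rm prod}(t)\ge(\frac12-o(1))\mu\beta\ln(Jt)$ for all $\alpha$, along a sequence of times $t\to\infty$.

(ii) For any $0<\beta\le1$: Hamiltonians with commuting two-body terms such that $E_\alpha^{\rm prod}(t)\ge\mu\beta\ln(Jt)-O(1)$ and $E_\alpha(t)\ge2\mu\beta\ln(Jt)-O(1)$ for all $\alpha$, each along a sequence of times $t\to\infty$.

(iii) For $\beta=1$: Hamiltonians that commute with every $\sigma^z_x$ and satisfy $\liminf_{L\to\infty}E_\alpha^{\rm prod}(t)/L>0$, for each fixed $t>0$ and each $\alpha<\mu\ln2/(4+\mu\ln2)$.
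\end{Lemma}

Part (i) shows that the order $\ln t$ in theorem \ref{thm_all} is optimal. Part (ii) shows that the constants $1$ and $2$ in theorem \ref{thm_coef} cannot be lowered. Part (iii) shows that theorem \ref{thm_all} is false for general Hamiltonians of LIOM type.

\begin{proof}
(i) Label the sites $[-l+1,l]$ by $n=1,\dots,2l$ and leave the others idle. Take the perfect state transfer chain
\[
H=\frac gl\sum_{n=1}^{2l-1}\sqrt{n(2l-n)}\,\big(\sigma_n^+\sigma_{n+1}^-+\sigma_n^-\sigma_{n+1}^+\big),\qquad g=Je^{-2l/(\mu\beta)} .
\]
At $t=\pi l/(4g)$ the N\'eel state evolves into $l$ Bell pairs across the cut \cite{ABB}, see also \cite{DPK}. So $\Delta S_\alpha=l$, while $\mu\beta\ln(Jt)=2l+O(\ln l)$.

To check \eqref{LC}, let $d=|x-y|$. The commutator vanishes for $d\ge2l$. If $d<2l$ and $gt\ge1$, then $T^\beta e^{-d/\mu}\ge1$ and the trivial bound $2$ suffices. If $gt\le1$, the terms have norm at most $g$, so \eqref{stdLR} bounds the commutator by $2\cdot2^d/d!\le2\exp(2e^{1/\mu})\,e^{-d/\mu}$.

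(ii) Let $L\ge2l$ and $H=g\sum_{x=1}^l\mathrm{SWAP}_{x-l,x}$, with $g=Je^{-l/(\mu\beta)}$. The commutator in \eqref{LC} vanishes unless $|x-y|=l$. In that case it is at most $\min\{2,4gt\}\le4(Jt)^\beta e^{-l/\mu}$.

At $t=\pi/(4g)$ each pair prepared in $|01\rangle$ is maximally entangled, so $\Delta S_\alpha=l$. At $t=\pi/(2g)$ the blocks $[-l+1,0]$ and $[1,l]$ are exchanged. Start with the first block maximally entangled with $[-2l+1,-l]$, and the second with $[l+1,2l]$. Then $\Delta S_\alpha=2l$. At both times $\mu\beta\ln(Jt)=l+O(1)$.

(iii) Let $H=g\Omega$, where $g=Je^{-2L/\mu}$ and $\Omega$ is the product of the controlled-$Z$ gates on the pairs $(x-L,x)$, $x=1,\dots,L$. The commutator in \eqref{LC} is at most $4gt\le4Jt\,e^{-|x-y|/\mu}$. With $\phi=|+\rangle^{\otimes\Lambda}$, since $\Omega^2=1$,
\[
U_t\phi=\cos(gt)\,\phi-i\sin(gt)\,\Omega\phi .
\]
The vector $\Omega\phi$ has $2^L$ Schmidt coefficients equal to $2^{-L/2}$, and $\phi$ has Schmidt rank one. By Weyl's inequalities, $U_t\phi$ has at least $2^L-1$ coefficients of size at least $|\sin(gt)|2^{-L/2}$. Therefore
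\[
\liminf_{L\to\infty}\frac{\Delta S_\alpha}L\ge1-\frac{4\alpha}{(1-\alpha)\mu\ln2},
\]
which is positive in the stated range.
\end{proof}

\section{Dynamical generation of R\'enyi entropies in chains with LIOM}\label{sec_LIOM}

The chains of \cite{Borgnia} allow rare regions too frequent for an averaged exponential bound such as \eqref{LC} to be available. They have the following property, called $L_k$-LIOM localization in \cite{Borgnia}. Almost surely there is a unitary $W$ such that the dressed spins $\tilde\sigma_i^a=W^*\sigma_i^aW$ satisfy $[H,\tilde\sigma_i^z]=0$. For each $r\ge0$, the operator $\tilde\sigma_i^a$ is within $\Gamma_ie^{-r/\xi}$ of an operator supported on $[i-r,i+r]$. The random prefactors obey
\begin{equation}\label{Lk}
\mathbb P(\Gamma_i>\lambda)\le K_0/\ln^k(1+\lambda)\qquad\text{for all }\lambda>0,
\end{equation}
with $\xi$ and $K_0$ independent of $i$ and $L$.

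\begin{Theorem}\label{thm_LIOM}
Let the Hamiltonian \eqref{Ham} be $L_k$-LIOM localized with $k>2$. Then for every $\alpha>0$ there is $C_\alpha$, independent of $L$ and $t$, such that $\E\,E_\alpha(t)\le C_\alpha\ln(2+Jt)$.
\end{Theorem}

Corollary I.7 of \cite{Borgnia} gives this bound for $\alpha=1$ and pure product states, under the same condition $k>2$. That work proves $L_k$-LIOM localization, for all $k$, for a mixed-field Ising chain with heavy-tailed weak bonds. It proves it for further chains under an assumption on level attraction. For the weak-bond chain, theorem \ref{thm_LIOM} thus requires no unproven hypothesis.

\begin{proof}
We first obtain a lightcone with high probability, by a dephasing argument of the kind used in \cite{KCA,Borgnia}. Constants $C$ in this proof depend only on $\xi,k,K_0$. Fix $x$ and $d\ge8$, and set
\[
m=x+d/2,\qquad X_-=\{i\le m-d/4\},\qquad X_+=\{i\ge m+d/4\},\qquad\zeta=\sum_i\Gamma_i\,e^{-(d/8+|i-m|/2)/\xi}.
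\]
Let $\tilde\Pi_X$ be the analogue of $\Pi_X$ for the dressed spins. Let $\mathcal D$ be the average over conjugation by products of the $\tilde\sigma_i^z$, so that $\mathcal DH=H$. If $O$ is supported at distance $r\ge1$ from $i$, then
\[
\|[O,\tilde\sigma_i^a]\|\le2\|O\|\,\Gamma_i\,e^{-(r-1)/\xi}.
\]

Take $A,B$ as in \eqref{eta}. A site $i\notin X_-$ is at distance at least $\max\{d/4,|i-m|\}\ge d/8+|i-m|/2$ from the support of $A$. By \eqref{twirl2} for the dressed spins, $A':=\tilde\Pi_{\Lambda\setminus X_-}A$ is within $C\zeta$ of $A$. In the same way $B':=\tilde\Pi_{\Lambda\setminus X_+}B$ is within $C\zeta$ of $B$.

Applying the same estimate to each $h_y$ and summing over $y$, the Hamiltonian
\[
H':=\mathcal D\,\tilde\Pi_{X_+}\sum_{y<m}h_y+\mathcal D\,\tilde\Pi_{X_-}\sum_{y\ge m}h_y
\]
is within $CJ\zeta$ of $H$. Its two parts are diagonal in the dressed basis, so they commute. The second part commutes with $A'$, and the first commutes with $B'$. Hence $[\tau_u^{H'}(A'),B']=0$ for all $u$, and $\eta_u(x,d)\le C(1+Ju)\zeta$ for all $u\ge0$.

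By \eqref{Lk} and a union bound, outside an event of probability $Cd^{1-k}$ we have $\Gamma_i\le e^{(d/16+|i-m|/4)/\xi}$ for all $i$. Then, for all $u\ge0$,
\[
\eta_u(x,d)\le K'(1+Ju)\,e^{-d/(16\xi)},
\]
where $K'$ now depends only on $\xi$.

We repeat section \ref{sec_av} with this $K'$, $\beta=1$ and $\mu=16\xi$. The bound \eqref{leak} involves $2s$ of the quantities $\eta_u$. So for each $b\ge b_0$ with $s(2b+1)\le L$, we have $R_b\gamma\le1$ outside an event of probability $Csb^{1-k}$. Since $k>2$, these probabilities are summable and $\E\,b_*\le b_0+Cs$. Equations \eqref{Nbound} and \eqref{EN} conclude the proof.
\end{proof}

\section{Discussion of the results}\label{sec_disc}

Theorem \ref{thm_all} removes both the threshold in $\alpha$ and the restriction to product states from \eqref{TBbound}. Lemma \ref{lem_ex}(iii) explains why an argument based only on the size of the L-R tails must have a threshold. It also shows that, at small $\alpha$, a LIOM Hamiltonian with arbitrary exponentially decaying many-body couplings can behave very differently from any nearest-neighbour chain with the same lightcone.

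Theorem \ref{thm_coef} improves \eqref{TBbound} throughout its range, and improves \eqref{Zeng} in one dimension. For $\alpha=\beta=1$ the coefficient of $\ln t$ goes from $3\mu$ to $\mu$ for product states, and from $4\mu$ to $2\mu$ for general states. It applies also to the LIOM Hamiltonians of \cite{TB}, for which $\beta=1$ and $\mu=2\xi$. There it gives $2\xi\ln(1+Jt)+O(1)$, without the term $\ln L$ present in the LIOM bound of \cite{TB}.

Some questions remain open. We do not know whether the coefficient of $\ln t$ must grow as $1/\alpha$ when $\alpha\to0$. For nearest-neighbour chains, and $\alpha$ as in \eqref{prod}, we place the best coefficient for product states only between $\mu\beta/2$ and $\mu\beta$. For general Hamiltonians there is a gap between the threshold in \eqref{prod} and the one in lemma \ref{lem_ex}(iii). Finally, we do not address whether the random-field $XXZ$ chain satisfies \eqref{LC} at all energies.

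\appendix

\section{Schatten norms}\label{app_S}

A bipartite vector is identified with its matrix of coefficients, and $\|\cdot\|_p$ is the Schatten norm, or quasi-norm if $p<1$. We write $\nu=1/p-1/2$.

(S1) $\|(A\otimes B)\psi\|_p\le\|A\|\,\|B\|\,\|\psi\|_p$.

(S2) $\|\psi+\phi\|_p^q\le\|\psi\|_p^q+\|\phi\|_p^q$ with $q=\min\{p,1\}$. For $p<1$ this is Rotfel'd's inequality \cite{Bhatia}.

(S3) Let $F$ be a multilinear map of matrices, and let $M(p)$ be the best constant in
\[
\|F(\psi_1,\dots,\psi_n)\|_p\le M(p)\prod_i\|\psi_i\|_p .
\]
Then $\log M(p)$ is convex in $1/p$ for $1\le p\le\infty$. This is multilinear complex interpolation (theorem 4.4.1 of \cite{BL}) applied to the Schatten classes. In particular, if $M(2)\le1$ and $M(p_0)\le2^{\nu(p_0)E}$ for some $p_0\in[1,2)$, then $M(p)\le2^{\nu(p)E}$ for all $p\in[p_0,2]$.

(S4) If a linear map $X$ sends product vectors to vectors of Schmidt rank at most $D$, then $\|X\psi\|_p\le D^\nu\|X\|\,\|\psi\|_p$ for $0<p\le2$. Indeed, by H\"older's inequality $\|X\phi\|_p\le D^\nu\|X\|$ for unit product vectors $\phi$. For $p\le1$ we apply this to the Schmidt decomposition of $\psi$ and use (S2). For $1\le p\le2$ we use (S3). Related estimates appear in \cite{KM}.

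\section{Commutator inequalities}\label{app_LR}

The map $\Pi_Y$ is the average of $O\mapsto POP$ over the Pauli strings $P$ on $Y$. It is a contraction, and it is the product of the single-site maps $\Pi_y$. The first description and a telescopic sum give, respectively,
\begin{align}
\|O-\Pi_YO\|&\le\max_{P\text{ on }Y}\|[O,P]\|,\label{twirl1}\\
\|O-\Pi_YO\|&\le\frac14\sum_{y\in Y}\sum_{Q}\|[O,Q_y]\|,\label{twirl2}
\end{align}
where $Q$ runs over the three Pauli matrices.

If $B$ is supported on $Y$, then $\|[O,B]\|\le2\|B\|\,\|O-\Pi_YO\|$. We use this together with \eqref{twirl2}, once for $B$ and once for $A$. For $A$ supported on $X$ this gives
\[
\|[\tau_t(A),B]\|\le\frac14\|A\|\,\|B\|\sum_{x\in X,\ y\in Y}\ \sum_{P,Q}\|[\tau_t(P_x),Q_y]\| .
\]
Since $\|[\tau_{-t}(P_x),Q_y]\|=\|[P_x,\tau_t(Q_y)]\|$, the bound \eqref{LC} holds for both signs of time. Summing over the two signs, the nine pairs $P,Q$ and two geometric series proves \eqref{LC2}.

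Finally, differentiating $\tau^{H'}_{\pm(u-v)}\tau^{H''}_{\pm v}(O)$ in $v$ gives the Duhamel inequality
\begin{equation}\label{Duh}
\|\tau_{\pm u}^{H'}(O)-\tau_{\pm u}^{H''}(O)\|\le\int_0^u\|[H''-H',\tau_{\pm v}^{H''}(O)]\|\,dv .
\end{equation}
Let $H$ be a nearest-neighbour Hamiltonian with terms of norm at most $g$, and take $H''=H$ and $H'=H-h_{x+d-1}$. Then \eqref{Duh} gives $\eta_t(x,d)\le2g\int_0^t\eta_v(x,d-1)\,dv$. Iterating from $\eta_v(x,0)\le2$ gives the usual L-R bound
\begin{equation}\label{stdLR}
\eta_t(x,d)\le2\,(2gt)^d/d!\,.
\end{equation}

\end{document}
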